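# Perron–Kreuser bounds of every order for monotonic difference-differential systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segura bounded ratios of contiguous solutions of a monotonic difference-differential system by the root of a quadratic. We show that, under a sign condition on the coefficients, this is the first member of a strictly improving sequence of algebraic bounds, with an explicit error estimate. For modified Bessel and parabolic cylinder functions, the $k$-th bound has relative error $O(n^{-k})$ in the order $n$, uniformly in the argument. For parabolic cylinder functions the bounds converge uniformly on the real line. We also prove Segura's conjecture on iterated ratios.

## 1. Known and new results

Consider the system
$$y_j'=a_jy_j+d_jy_{j-1},\qquad y_{j-1}'=b_jy_{j-1}+e_jy_j,\qquad d_j,e_j>0,\tag{1}$$
on an interval $J=(\alpha,\beta)$. Put $h_j=y_j/y_{j-1}$, and let $\lambda_j$ be the positive root of $e_j\lambda^2+(b_j-a_j)\lambda-d_j=0$.

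The main theorem of Segura [1, Theorems 3 and 5] is the *Perron–Kreuser bound*. If $\lambda_j$ is increasing and $h_j,h_j'>0$ near $\alpha$, then $0<h_j<\lambda_j$ on $J$, and hence $h_j'>0$ on $J$. The other sign cases are symmetric. One step of the three-term recurrence gives lower bounds [1, Theorems 6 and 7]. Further steps give a convergent sequence for minimal solutions of the recurrence, but not for dominant ones.

The best later results that I know treat two particular families.

* **Modified Bessel functions.** The demanding regime is $\nu\to\infty$ with $x/\nu$ fixed. There the bounds of [1] have relative error $O(\nu^{-1})$, and those of [2, 3] have $O(\nu^{-2})$. The most accurate bounds, due to Segura and Suzuki [4], have $O(\nu^{-3})$; see also [5, Appendix E]. As noted in [4], iterating the recurrence does not improve this order, and Nåsell's rational bounds [6] are not sharp in this regime.
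* **Parabolic cylinder functions.** Segura's trigonometric bound [7] has relative errors $O(x^{-6})$, $O(x^{-4})$ and $O(n^{-2})$ as $x\to+\infty$, $x\to-\infty$ and $n\to\infty$. The recurrence trades accuracy at one end for accuracy at the other. Monotonicity of the double ratio is due to Koch [8]. Segura conjectured it for all iterated ratios [9, §3.2].

Liouville–Green expansions with Olver's error terms [10] reach any order in the parameter, but they are only asymptotic, so adding a term need not improve the enclosure.

**What is new.**

1. Theorem 1 gives upper and lower bounds of every order $k$ for general systems (1). Order $k=1$ is the Perron–Kreuser bound, and each order is strictly better than the previous one at every point. The convergence criterion does not require minimality.
2. For parabolic cylinder functions, order $2$ is the trigonometric bound, so every higher order beats it at every point. The relative error is less than $k!/(n+\frac12)_k$ on all of $\mathbb R$ (Theorem 4). Segura's conjecture follows (Theorem 5).
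3. For both $I_\nu$ and $K_\nu$, the relative error is $O(\nu^k/(x+\nu)^{2k})$ uniformly (Theorem 6). Every such order is also attained by closed formulas containing one square root (Theorem 7).

Orders $k\ge2$ need hypotheses beyond those of [1]. We verify them for $I_\nu$, $K_\nu$, $U(n,\pm x)$ and the families in §6. We make no claim for the Laguerre example or the parity-dependent examples of [1].

For recessive solutions, the sign pattern in Lemma 2 reflects the classical fact that a Weyl function is a Bernstein function of the spectral parameter (Kreĭn's theory; see [11]). The new step is to combine it with the alternation built into (1).

## 2. The main theorem

Let $y_0,y_1,\dots$ be positive solutions on $J$ of equations
$$y_j''+B_jy_j'=V_jy_j$$
with continuous coefficients, and put $\psi_j=y_j'/y_j$. Fix real nodes $\mu_0<\mu_1<\cdots$. For a sequence $f$ and $i<l$, define the signed divided difference of *order* $l-i$ by
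$$\langle f\rangle_{i,l}=(-1)^{l-i-1}f[\mu_i,\dots,\mu_l],\qquad\text{and put}\quad \sigma_{i,l}=\langle\psi\rangle_{i,l}.$$
Fix $N\in\{1,2,\dots,\infty\}$ and assume the following.

* **(H1)** $h_j'>0$ on $J$ for all $j\ge1$. Equivalently, $\sigma_{j-1,j}>0$.
* **(H2)** If $N\ge2$, then $B_j=B+\mu_jp$ with $p(x)\ge0$, and $\langle V\rangle_{i,l}\ge0$ for $2\le l-i\le N$.
* **(H3)** Each $\sigma_{i,l}$ with $2\le l-i\le N$ is nonnegative at points arbitrarily close to $\alpha$.

Segura's theorem supplies (H1), and for $N=1$ the other two conditions are empty. The condition on $V$ holds whenever $V_j$ is affine in $\mu_j$. Proposition 3 shows that all three conditions are automatic for recessive solutions of a Sturm–Liouville family.

Fix $m\ge0$ and suppose that (1) holds for all $j>m$. The only consequence of (1) used in the proof is
$$(\psi_{j-1}-b_j)(\psi_j-a_j)=d_je_j,\qquad\text{with both factors positive.}\tag{2}$$
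Indeed, the factors are $e_jh_j$ and $d_j/h_j$.

At a fixed $x$, call $z=(z_0,\dots,z_k)$ a **chain** if, for $1\le j\le k$,
$$(z_{j-1}-b_{m+j})(z_j-a_{m+j})=d_{m+j}e_{m+j},\qquad\text{with both factors positive.}$$
Thus $(\psi_m,\dots,\psi_{m+k})$ is a chain. Define
$$F_{m,k}(z)=\sum_{j=0}^k(-1)^jw_jz_j,\qquad w_j=\prod_{\substack{0\le i\le k\\ i\ne j}}|\mu_{m+j}-\mu_{m+i}|^{-1}.$$
This is $(-1)^k$ times the divided difference of $z$ on the nodes $\mu_m,\dots,\mu_{m+k}$.

**Theorem 1.** Assume (H1)–(H3). Let $x\in J$ and let $k$ be an integer with $1\le k\le N$.

**(a)** There is exactly one chain $Z=Z^{m,k}$ with $F_{m,k}(Z)=0$. It depends only on the nodes and the coefficients of (1) at $x$. After clearing denominators, the equation for $Z_0$ is polynomial, has degree at most $k+1$, and has only real roots.

**(b)** We have $(-1)^j(Z_j-\psi_{m+j})>0$ for $0\le j\le k$, and
$$\sum_{j=0}^kw_j\,|Z_j-\psi_{m+j}|=\sigma_{m,m+k}.\tag{3}$$

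**(c)** If $k<N$, then $Z_j^{m,k+1}$ lies strictly between $\psi_{m+j}$ and $Z_j^{m,k}$ for $0\le j\le k$.

**(d)** If $N=\infty$ and $m\ge1$, then
$$Z_0-\psi_m<\frac{\psi_m-\psi_0}{\Pi_k-1},\qquad \Pi_k=\prod_{l=1}^k\frac{\mu_{m+l}-\mu_0}{\mu_{m+l}-\mu_m}.$$
Equivalently, $Z_0-\psi_m<(Z_0-\psi_0)/\Pi_k$. In particular, the bounds converge to the exact values as $k\to\infty$ if $\sum_{l\ge1}(\mu_{m+l}-\mu_m)^{-1}=\infty$.

If (1) holds for all $j\ge1$, part (b) gives, for $n\ge2$,
$$\max\left\{\frac{d_n}{Z_0^{n,k}-a_n},\ \frac{Z_1^{n-2,k}-b_n}{e_n}\right\}<h_n<\frac{Z_0^{n-1,k}-b_n}{e_n}.\tag{4}$$
For $k=1$ the defining equation is $Z_0=Z_1$. The upper bound is then $\lambda_n$, and the two lower bounds are those of [1, Theorems 6 and 7]. By (c), all three improve strictly with $k$.

The proof rests on one lemma.

**Lemma 2.** Under (H1)–(H3), $\sigma_{i,l}>0$ on $J$ for $1\le l-i\le N$.

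*Proof.* Order one is (H1). For higher orders, take divided differences in the Riccati equation
$$\psi_j'=V_j-(B+\mu_jp)\psi_j-\psi_j^2,$$
using Leibniz's rule $(fg)[\mu_i,\dots,\mu_l]=\sum_{r=i}^lf[\mu_i,\dots,\mu_r]\,g[\mu_r,\dots,\mu_l]$. For $l-i\ge2$ this gives
$$\sigma_{i,l}'+(B_i+\psi_i+\psi_l)\,\sigma_{i,l}=\langle V\rangle_{i,l}+p\,\sigma_{i+1,l}+\sum_{i<r<l}\sigma_{i,r}\sigma_{r,l}.\tag{5}$$
By induction on the order, the right side is positive. So $\sigma_{i,l}$ times a positive integrating factor is strictly increasing. Now apply (H3). ∎

When $p=0$, identity (5) also holds for order one, with right side $\langle V\rangle_{i,i+1}$.

*Proof of Theorem 1.*

(a) Each link $z_j=a+de/(z_{j-1}-b)$ is a decreasing bijection from $(b,\infty)$ onto $(a,\infty)$. By induction, the values of $z_0$ that extend to a chain form an open interval $T$, and every $(-1)^jz_j$ is an increasing Möbius function of $z_0\in T$. The interval contains $\psi_m$. Hence $F=F_{m,k}$ is continuous and strictly increasing on $T$.

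All the $z_j$ are bounded below on $T$. So at an endpoint of $T$, each has a limit in $(-\infty,+\infty]$. If all these limits were finite, they would satisfy the link equations with nonnegative, hence positive, factors. They would then form a chain, which is impossible because $T$ is open.

Thus some $z_j$ tends to $+\infty$. By monotonicity, this can happen only for odd $j$ at the left endpoint, and only for even $j$ at the right endpoint. Therefore $F$ increases from $-\infty$ to $+\infty$, and has exactly one zero in $T$.

Finally, $F$ is the sum of $w_0z_0$ and $k$ real Möbius functions, each mapping the upper half-plane into itself. This gives the degree bound and excludes non-real zeros.

(b) By Lemma 2, $F(\psi_m,\dots,\psi_{m+k})=-\sigma_{m,m+k}<0=F(Z)$. Hence $\psi_m<Z_0$, and the other signs follow from the monotonicity in (a). Subtracting the two values of $F$ gives (3).

(c) Let $Y=Z^{m,k+1}$. Its divided difference of order $k+1$ vanishes, so
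$$F_{m,k}(Y_0,\dots,Y_k)=F_{m+1,k}(Y_1,\dots,Y_{k+1}).$$
By (b), $Y_1<\psi_{m+1}$. Since $F_{m+1,k}$ increases with the first entry of a chain, the right side is less than $-\sigma_{m+1,m+k+1}<0$. Therefore $\psi_m<Y_0<Z_0^{m,k}$. The claim for the other entries follows by monotonicity.

(d) Write Newton's interpolation formula for $\psi$ with the nodes in the order $\mu_m,\dots,\mu_{m+k},\mu_{m-1},\dots,\mu_0$, and evaluate it at $\mu_0$. Every divided difference that occurs is on a block of consecutive nodes. By Lemma 2, every term after the first is negative. Dropping those of order greater than $k$ gives
$$\psi_m-\psi_0\ge\sum_{i=1}^k\sigma_{m,m+i}\prod_{l=0}^{i-1}(\mu_{m+l}-\mu_0).$$
Put $\epsilon_i=Z_0^{m,i}-\psi_m$. By (3), $\sigma_{m,m+i}>\epsilon_i/\prod_{l=1}^i(\mu_{m+l}-\mu_m)$. By (c), $\epsilon_i\ge\epsilon_k$ for $i\le k$. Also, with $\Pi_0=1$,
$$\frac{\prod_{l=0}^{i-1}(\mu_{m+l}-\mu_0)}{\prod_{l=1}^i(\mu_{m+l}-\mu_m)}=\Pi_i-\Pi_{i-1}.$$
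The sum telescopes, giving $\psi_m-\psi_0>\epsilon_k(\Pi_k-1)$. If the stated series diverges, then $\Pi_k\to\infty$. So $Z_0\to\psi_m$, and each fixed entry $Z_j$ converges by continuity. ∎

## 3. Recessive solutions

From now on, $C_k$ denotes a constant depending only on $k$, not always the same one.

**Proposition 3.** Suppose that $y_j>0$ solves $y_j''=(q+\mu_jg)y_j$ with $g>0$, and that $\int_\alpha y_j^{-2}=\infty$ for every $j$.

(i) Conditions (H1)–(H3) hold with $N=\infty$.

(ii) Suppose also that $g=1$, and that a $C^1$ function $S\ge1$ satisfies $S'\le S$ and $\psi_m+\psi_{m+1}\ge S/2$. Then $\sigma_{m,m+k}\le C_kS^{1-2k}$.

*Proof.* (i) Condition (H2) is clear. Fix finitely many indices, a point $x_0\in J$, and a number $R\ge\max_j\psi_j(x_0)$. Put
$$\tilde y_j=y_j\Big(1+\kappa_j\int_{x_0}^xy_j^{-2}\Big),\qquad \kappa_j=(R-\psi_j(x_0))\,y_j(x_0)^2\ge0.$$
These are positive solutions of the same equations on $[x_0,\beta)$. Their logarithmic derivatives satisfy
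$$\tilde\psi_j(x_0)=R,\qquad 0\le\tilde\psi_j-\psi_j\le\Big(y_j^2\int_{x_0}^xy_j^{-2}\Big)^{-1}.$$
So $\tilde\psi_j\to\psi_j$ pointwise as $x_0\to\alpha$.

The corresponding differences $\tilde\sigma_{i,l}$ vanish at $x_0$ and satisfy (5) with $B_i=p=0$. The right side is $g$ for order one, and $\sum_r\tilde\sigma_{i,r}\tilde\sigma_{r,l}$ for higher orders. By induction $\tilde\sigma_{i,l}\ge0$. In the limit $\sigma_{i,l}\ge0$ on $J$, which gives (H3). Since $(y_iy_{i+1}\sigma_{i,i+1})'=gy_iy_{i+1}>0$, the inequality of order one is strict, which gives (H1).

(ii) For $m\le i<l$ we have $\tilde\psi_i+\tilde\psi_l\ge\psi_m+\psi_{m+1}\ge S/2$. We prove $\tilde\sigma_{i,l}\le C_kS^{1-2k}$ by induction on $k=l-i$.

The right side of (5) is at most $C_kS^{2-2k}$. For $t\le x$ put $u=\int_t^xS$. Then $S(x)\le S(t)+u\le S(t)(1+u)$, so
$$\tilde\sigma_{i,l}(x)\le C_k\int_{x_0}^xe^{-u/2}S(t)^{2-2k}\,dt\le C_kS(x)^{1-2k}\int_0^\infty e^{-u/2}(1+u)^{2k-1}\,du.$$
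This completes the induction. Now let $x_0\to\alpha$. ∎

## 4. Parabolic cylinder functions

We use the following standard facts [12, Chapter 12]. The function $U(\mu,x)$ is positive on $\mathbb R$ for $\mu\ge-\frac12$, and $U(-\frac12,x)=e^{-x^2/4}$. For $\mu>-\frac12$,
$$U(\mu,x)\sim e^{-x^2/4}x^{-\mu-1/2}\ \ (x\to+\infty),\qquad U(\mu,x)\sim\frac{\sqrt{2\pi}\,e^{x^2/4}|x|^{\mu-1/2}}{\Gamma(\mu+\frac12)}\ \ (x\to-\infty).\tag{6}$$

In the variable $\xi=-x$, the function $y=U(\mu,-\xi)$ solves $y''=(\xi^2/4+\mu)y$. So Proposition 3 applies on $\mathbb R$, for any nodes $\mu_j\ge-\frac12$. The functions with parameters $\mu$ and $\mu-1$ satisfy (1) with $a=\xi/2$, $b=-\xi/2$, $d=1$ and $e=\mu-\frac12$.

Put $\Phi_\mu=U(\mu-1,x)/U(\mu,x)$. Then $\psi=\Phi_\mu-x/2$, and $\Phi_{-1/2}=x$.

Take the nodes $n,n+1,\dots$ with $n>-\frac12$, and add $x/2$ to all entries of a chain. The equations of Theorem 1 become
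$$(z_{j-1}-x)\,z_j=n+j-\tfrac12,\quad z_j>0\quad(1\le j\le k),\qquad\sum_{j=0}^k(-1)^j\binom kjz_j=0.\tag{7}$$
Denote the unique solution by $\zeta^{n,k}$. For $n>\frac12$, put
$$G_k=\zeta_0^{n,k},\qquad L_k=\zeta_1^{n-1,k}.$$

The first three orders are as follows.

* $L_1=\frac12(x+\sqrt{x^2+4n-2})$ and $G_1=\frac12(x+\sqrt{x^2+4n+2})$ are the bounds of [1].
* $\phi=L_2-x/2$ is the root greater than $|x|/2$ of $\phi^3-(x^2/4+n)\phi-x/4=0$. So $L_2$ is the trigonometric bound of [7], and $G_2$ is its companion upper bound there.
* $L_3$ is the solution, with $z>\max(0,x)$ and $x(z-x)<n+\frac12$, of
$$x+\frac{n-\frac12}{z}-3z+\frac{3(n+\frac12)}{z-x}-\frac{(n+\frac32)(z-x)}{n+\frac12-x(z-x)}=0.$$

**Theorem 4.** Let $n>\frac12$ and $\varepsilon_k=k!/(n+\frac12)_k$, where $(s)_k$ is the rising factorial. For all real $x$,
$$L_1<L_2<L_3<\dots<\Phi_n<\dots<G_3<G_2<G_1,$$
$$L_k/\Phi_n>1-\varepsilon_k,\qquad \Phi_n/G_k>1-\varepsilon_k.$$
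For fixed $n$ and $k$, with $c_k=(2k-2)!/(k-1)!$, the relative errors are asymptotic to the following expressions.

| | $x\to+\infty$ | $x\to-\infty$ |
|---|---|---|
| $1-L_k/\Phi_n$ | $c_k\,(n+\frac12)_{k-1}\,x^{2-4k}$ | $c_k\,x^{-2k}$ |
| $G_k/\Phi_n-1$ | $c_k\,(n+\frac12)_k\,x^{-4k}$ | $c_k\,x^{2-2k}/(n-\frac12)$ |

Since $\varepsilon_k=O(k^{1/2-n})$ for fixed $n$, the relative errors tend to zero uniformly on $\mathbb R$. This includes $x<0$, where $U$ is a dominant solution of the recurrence.

*Proof.* The ordering is Theorem 1(b) and (c).

For $G_k$, apply Theorem 1(d) with $m=1$ and nodes $\frac12,n,n+1,\dots$. No link between the first two nodes is required. Here $\Pi_k=1/\varepsilon_k$, so
$$G_k-\Phi_n<\varepsilon_k(G_k-\Phi_{1/2})<\varepsilon_kG_k.$$

For $L_k$, use the nodes $-\frac12,n-1,n,\dots$, which give the same $\Pi_k$. With $\zeta_0=\zeta_0^{n-1,k}$, we get $\zeta_0-\Phi_{n-1}<\varepsilon_k(\zeta_0-x)$. The first link then gives
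$$\frac{L_k}{\Phi_n}=\frac{\Phi_{n-1}-x}{\zeta_0-x}>1-\varepsilon_k.$$

For the table, take any $n>-\frac12$ and the nodes $\mu_j=n+j$. By (6),
$$\psi_j=\frac x2+\frac{\mu_j+\frac12}{\Phi_{\mu_j+1}}\sim\frac{|x|}2\qquad(x\to\pm\infty).$$
Let $k=l-i$ and $Y=y_iy_l$, and let $f$ be the right side of (5). Differentiating in $\xi$,
$$(Y\sigma_{i,l})'=Yf,\qquad (Y|\xi|^{1-2k})'\sim Y|\xi|^{2-2k}.$$
Both $Y\sigma_{i,l}$ and $Y|\xi|^{1-2k}$ tend to $0$ as $\xi\to-\infty$, and the latter tends to $\infty$ as $\xi\to+\infty$. L'Hôpital's rule and induction give $\sigma_{i,l}\sim\gamma_k|x|^{1-2k}$ at both ends, where $\gamma_1=1$ and $\gamma_k=\sum_{0<r<k}\gamma_r\gamma_{k-r}$. These are the Catalan numbers, so $k!\,\gamma_k=c_k$.

Write $\zeta_j=\zeta_j^{n,k}$ and $\delta_j=|\zeta_j-\Phi_{n+j}|$. By (3), $\sum_j\binom kj\delta_j\sim c_k|x|^{1-2k}$. In particular, every $\delta_j$ tends to $0$. The links give
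$$\frac{\delta_j}{\delta_{j-1}}=\frac{\zeta_j\Phi_{n+j}}{n+j-\frac12}=\frac{n+j-\frac12}{(\zeta_{j-1}-x)(\Phi_{n+j-1}-x)}.$$
This ratio is asymptotic to $x^2/(n+j-\frac12)$ at $+\infty$, and to its reciprocal at $-\infty$. So $\delta_k$ dominates the sum at $+\infty$, and $\delta_0$ dominates at $-\infty$. Hence
$$\delta_j\sim c_k(n+j+\tfrac12)_{k-j}\,x^{1-4k+2j}\ \ (x\to+\infty),\qquad \delta_j\sim c_k(n+\tfrac12)_j\,|x|^{1-2k-2j}\ \ (x\to-\infty).$$
Take $j=0$ for $G_k$. Take $j=1$, with $n-1$ in place of $n$, for $L_k$. Finally, divide by $\Phi_n$, which is asymptotic to $x$ at $+\infty$ and to $(n-\frac12)/|x|$ at $-\infty$. ∎

For $L_2$, the table gives $(2n+1)x^{-6}$ and $2x^{-4}$, as found in [7]. As a second check, take $n=\frac32$ and $x=0$, where $\Phi_n^2=\pi/2=1.5707\ldots$. Then (7) gives
$$L_1^2,\dots,L_5^2=1,\ \ \tfrac32,\ \ \tfrac{14}9,\ \ \tfrac{47}{30},\ \ \tfrac{824}{525}=1.5695\ldots$$

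### Segura's conjecture

Define $R_n^{[1]}=\Phi_n$ and $R_n^{[k+1]}=R_n^{[k]}/R_{n+1}^{[k]}$.

**Theorem 5.** Let $n>\frac12$. Every $R_n^{[k]}$ is positive and strictly increasing on $\mathbb R$. For $k\ge2$,
$$\exp\Big(-\int_0^\infty e^{-(n-1/2)t}(1-e^{-t})^{k-1}\frac{dt}t\Big)<R_n^{[k]}(x)<R_n^{[k+1]}(x)<1.$$
The outer constants are best possible, and $R_n^{[k]}\to1$ uniformly on $\mathbb R$ as $k\to\infty$.

This contains the conjecture in [9, §3.2]. The inequality $R_n^{[k]}<R_n^{[k+1]}$ stated there must be read for $k\ge2$, since $R_n^{[1]}$ is unbounded.

*Proof.* We have $\log R_n^{[k]}=\sum_j(-1)^j\binom kj\log U(n-1+j,x)$. With the nodes $\mu_j=n-1+j$, its $x$-derivative is $k!\,\sigma_{0,k}$, which is positive by Proposition 3 and Lemma 2.

For $k\ge2$, the sum annihilates affine functions of $j$. So (6) shows that $\log R_n^{[k]}$ tends to $0$ at $+\infty$. At $-\infty$ it tends to
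$$-\sum_j(-1)^j\binom kj\log\Gamma(s+j)=-\int_0^\infty e^{-st}(1-e^{-t})^{k-1}\frac{dt}t,\qquad s=n-\tfrac12.$$
This identity is Frullani's integral for $k=2$, and follows for larger $k$ by differencing in $s$. The two limits give the sharp constants.

Next, $R_{n+1}^{[k]}<1$ gives $R_n^{[k+1]}>R_n^{[k]}$. Finally, the integral tends to $0$ as $k\to\infty$ by dominated convergence. ∎

## 5. Modified Bessel functions

We treat $I$ (upper signs) and $K$ (lower signs) together. For $\nu\ge0$ and $x>0$, let
$$\phi_\nu=\frac{xI_{\nu-1}(x)}{I_\nu(x)}\quad\text{or}\quad\phi_\nu=\frac{xK_{\nu+1}(x)}{K_\nu(x)},\qquad\text{and}\qquad\Psi_\nu=\phi_\nu-\nu.$$

Put $x=e^{\pm t}$. As functions of $t$, both $I_\nu(x)$ and $K_\nu(x)$ are positive, solve $y''=(x^2+\nu^2)y$, and are bounded as $t\to-\infty$. So Proposition 3 applies with the nodes $(\nu+j)^2$.

By [12, 10.29.2], the logarithmic derivative in $t$ is $\Psi_\nu$, and $\Psi_\nu>\nu$. The same formulas give (1) with $d=e=x$. The links and weights are
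$$\big(z_{j-1}\mp(\nu+j-1)\big)\big(z_j\pm(\nu+j)\big)=x^2,\qquad w_j^{-1}=j!\,(k-j)!\prod_{i\ne j}(2\nu+i+j).\tag{8}$$
Write $Z^{\nu,k}$ for the chain of Theorem 1, and put $S=x+\nu+1$. For $k=1$, both entries equal $\mp\frac12+\sqrt{(\nu+\frac12)^2+x^2}$.

**Theorem 6.** For $\nu\ge0$, $x>0$, $k\ge1$ and $0\le j\le k$,
$$0<(-1)^j\big(Z_j^{\nu,k}-\Psi_{\nu+j}\big)\le C_k\,(\nu+1)^k\,S^{1-2k},\tag{9}$$
and these errors decrease strictly with $k$. In particular, for $\nu\ge1$,
$$\nu+Z_1^{\nu-1,k}<\phi_\nu<\nu+Z_0^{\nu,k},$$
with relative errors at most $C_k\,\nu^k/(x+\nu)^{2k}$. For $I$, both bounds converge to $\phi_\nu$ as $k\to\infty$, uniformly in $\nu\ge1$ and $x>0$.

*Proof.* Put $P=\Psi_\nu+\Psi_{\nu+1}$, so that $P>2\nu+1\ge1$. The arithmetic–geometric mean inequality, applied to the first link in (8), gives $P\pm1\ge2x$. Hence $P\ge\max(x,\nu+1)\ge S/2$. Also $dS/dt\le S$.

Proposition 3(ii) therefore gives $\sigma_{0,k}\le C_kS^{1-2k}$. Each factor $2\nu+i+j$ in (8) lies between $\nu+1$ and $2k(\nu+1)$, so (3) gives (9). The strict decrease is Theorem 1(c). The relative estimate follows because, for $\nu\ge1$,
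$$\phi_\nu>\nu+\tfrac12(\Psi_{\nu-1}+\Psi_\nu)\ge\nu+\tfrac x2.$$

Now consider $I$, and let $\delta_j$ be the error in (9). For $1\le j<k$, both $Z_j$ and $\Psi_{\nu+j}$ exceed $\nu+j$. So (8) gives
$$\delta_{j-1}\le\frac{x^2}{4(\nu+j)^2}\,\delta_j,\qquad \delta_{k-2}<\frac{x^2}{2(\nu+k-1)}.$$
Consequently, for $j\le k-2$,
$$\delta_j\le\frac{2\,(x/2)^{2(k-j-1)}}{(k-j-2)!\,(k-j-1)!}.$$
Thus $\delta_0$ and $\delta_1$ tend to $0$ uniformly where $S$ is bounded. Where $S$ is large, use monotonicity in $k$ and the case $k=2$ of (9), which give $\delta_0,\delta_1\le C_2/S$ for all $k\ge2$. ∎

For $K$, we do not claim convergence as $k\to\infty$.

The next result shows that the accuracy (9) can be reached without solving a polynomial equation. Let $k$ be even and $\nu\ge1$. Parametrize the chains by $u$, and choose a starting value $u_0$, as follows:
$$\text{for }I:\quad u=z_k+\nu+k,\qquad u_0=\nu+k-\tfrac12+\sqrt{(\nu+k-\tfrac12)^2+x^2};$$
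$$\text{for }K:\quad u=z_0+\nu,\qquad u_0=\nu+\tfrac12+\sqrt{(\nu-\tfrac12)^2+x^2}.$$
By (8), every $u>0$ gives a chain $z(u)$, rational in $u$, $\nu$ and $x$. Put $F(u)=\sum_j(-1)^jw_jz_j(u)$. Perform $r$ Newton steps $u_{i+1}=u_i-F(u_i)/F'(u_i)$, where $2^r\ge2k$, and set
$$\hat z_j=z_j(u_r)-(-1)^jF(u_r)/w_j.$$

**Theorem 7.** Each $\hat z_j$ is a rational function of $\nu$, $x$ and the square root in $u_0$. For all $\nu\ge1$ and $x>0$, both inequalities in (9) hold with $\hat z_j$ in place of $Z_j^{\nu,k}$.

*Proof.* The first claim is clear. Let $u^*$ be the parameter of $Z=Z^{\nu,k}$. Then $u_0$ is the lower bound of order one, and $u^*$ an upper bound of order $k$, for the same quantity: $\phi_{\nu+k}$ for $I$, and $\phi_\nu$ for $K$. So (9) gives $0<u^*-u_0\le C_k$. Also $u_0\ge S/2$.

Each $(-1)^jz_j(u)$ is an increasing Möbius function with no pole in $(0,\infty)$. It is therefore affine, or of the form $c-\rho/(u+\tau)$ with $\rho>0$ and $\tau\ge0$. For $u<u^*$, its chord slope on $[u,u^*]$ divided by its derivative at $u$ lies in $[u/u^*,1]$. The same then holds for $F$. Consequently
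$$u_i\le u_{i+1}\le u^*,\qquad 1-u_{i+1}/u^*\le(1-u_i/u^*)^2.$$
Since $1-u_0/u^*\le\min(1,C_k/S)$ and $u^*/u_0\le C_k$, we obtain $0\le u^*/u_r-1\le C_kS^{-2k}$.

Each $z_i(u)+\nu+i$ is a positive Möbius function on $(0,\infty)$, so it can be written with nonnegative coefficients. Its values at $u_r$ and $u^*$ therefore differ by a factor between $u_r/u^*$ and $u^*/u_r$. Its value at $u^*$ is at most $C_kS$, by (9) and the upper bound of order one. Hence
$$|Z_i-z_i(u_r)|\le C_kS^{1-2k}.$$

Finally, $u_r\le u^*$ gives $(-1)^i(Z_i-z_i(u_r))\ge0$ for every $i$. Thus $-F(u_r)=\sum_iw_i|Z_i-z_i(u_r)|$, and
$$(-1)^j(\hat z_j-Z_j)=\sum_{i\ne j}\frac{w_i}{w_j}\,|Z_i-z_i(u_r)|.$$
The right side lies between $0$ and $C_kS^{1-2k}$, because $w_i/w_j\le C_k$. Adding this to (9) proves the theorem. ∎

## 6. Further families

Theorem 1 holds with $N=\infty$ in the following cases. The links are standard contiguous relations [12, Chapters 13–15].

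**Oblate Legendre functions.** Take $y_n=|Q_n^\kappa(ix)|$ with $n>\kappa>0$ and $x>0$, in the variable $t=-\arctan x$. Then
$$y''=\big(n(n+1)(1+x^2)-\kappa^2\big)y.$$
The coefficient is positive, and $y_n$ vanishes like $(t+\pi/2)^{n+1}$ at the left end. So $y_n,y_n'>0$, and Proposition 3 applies with the nodes $n(n+1)$. The link (2) is
$$(\psi_{n-1}-nx)(\psi_n+nx)=n^2-\kappa^2.$$

**Whittaker and Kummer functions.** Take $y_\ell=e^{-x/2}x^\ell\,{}_1F_1(\ell-\kappa;2\ell;x)$ with $\ell>|\kappa|$, $\ell\ge\frac12$ and $x>0$. Proposition 3 applies with $q=\frac14-\kappa/x$, $g=x^{-2}$ and the nodes $\ell(\ell-1)$. With $v=\ell/x-\kappa/(2\ell)$, the link is
$$(\psi_\ell-v)(\psi_{\ell+1}+v)=\tfrac14\big(1-\kappa^2/\ell^2\big).$$
The second factor equals $(2\ell+1)y_\ell/y_{\ell+1}>0$.

**Gauss functions.** Here $B_j$ depends on $j$. Take $y_j={}_2F_1(a,b;c+j;x)$ on $(0,1)$, with $b<0<a<c$. Euler's transformation shows that $y_j>0$.

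Condition (H2) holds with $\mu_j=j$, $p=1/(x(1-x))$ and $V_j=abp<0$. The values $\psi_j(0)=ab/(c+j)$ give $\sigma_{i,l}(0)>0$, and hence (H3). We have $\psi_j<0$ throughout, since $\psi_j(0)<0$ and $\psi_j'=V_j<0$ at any zero. Then (H1) follows from
$$\sigma_{j,j+1}'+(B_j+\psi_j+\psi_{j+1})\,\sigma_{j,j+1}=-p\,\psi_{j+1}>0.$$
The link is
$$\Big(\psi_j+\frac{c+j-a-b}{1-x}\Big)\Big(\psi_{j+1}+\frac{c+j}x\Big)=\frac{(c+j-a)(c+j-b)}{x(1-x)}.$$
The second factor equals $(c+j)y_j/(xy_{j+1})>0$.
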